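\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Percolation on roughly transitive graphs of superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a roughly transitive graph of bounded degree has $p_c<1$ if and only if its volume growth is superlinear.
Candellero and Teixeira had obtained $p_c<1$ assuming polynomial growth and isoperimetric dimension larger than one.
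Our main step is geometric: on a roughly transitive graph, superlinear growth already forces the isoperimetric dimension to exceed one, by an amount that depends only on the distortion constant.
For dependent percolation we keep polynomial growth, but allow the dependence to decay arbitrarily slowly.
At high density we obtain a unique infinite cluster and a stretched exponential tail for the finite ones.
\end{abstract}

\section{Introduction}

The first thing to decide about percolation on an infinite graph is whether an infinite open cluster can exist at some density below one.
Benjamini and Schramm \cite{BS96} proposed two sufficient conditions.
One is an isoperimetric inequality of dimension larger than one.
The other is transitivity together with superlinear growth.
Both are now known to suffice, see Subsection~\ref{ss:known}.

Among graphs of bounded degree, the property $p_c<1$ is invariant under rough isometries, and so is superlinear growth.
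Transitivity is not.
One therefore expects the second criterion to survive when automorphisms are replaced by rough isometries of bounded distortion.
The difficulty is that these maps do not form a group, so that neither averaging over translates nor the structure theory of groups is available.
Candellero and Teixeira \cite{CT} studied percolation in this setting, under additional hypotheses on growth and on isoperimetry.
Here we remove both.

\subsection{Graphs under consideration}

Throughout, $G=(V,E)$ is infinite and connected, its degrees are at most $\Delta<\infty$, and $d$ is the graph distance.
For $\kappa\ge1$, a map $\phi:V\to V$ is a \emph{$\kappa$-rough isometry} if every vertex is within distance $\kappa$ of $\phi(V)$ and
\begin{equation}\label{e:rough}
 \tfrac1\kappa\, d(x,y)-1<d(\phi(x),\phi(y))\le\kappa\, d(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
As in \cite{CT,ET}, we call $G$ \emph{$\kappa$-roughly transitive} if any vertex can be sent to any other by such a map.
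There are roughly transitive graphs that are not roughly isometric to any transitive graph \cite[Proposition~2]{ET}.

\begin{Definition}
Let $B(x,r)$ be the closed ball and $v(r)=\max_x|B(x,r)|$.
The graph has \emph{superlinear growth} if $\sup_{r\ge1}v(r)/r=\infty$.
It has \emph{polynomial growth} if, for some $c_u,d_u>0$,
\begin{equation}\label{e:poly}
 v(r)\le c_ur^{d_u}\qquad\text{for all }r\ge1.
\end{equation}
\end{Definition}

\begin{Definition}
Let $\partial A$ be the set of edges with exactly one endpoint in $A$.
Given $c_i>0$ and $d_i>1$, the graph satisfies $\mathcal I(c_i,d_i)$ if $|\partial A|\ge c_i|A|^{(d_i-1)/d_i}$ for all finite $A\subseteq V$.
\end{Definition}

Applying $\mathcal I(c_i,d_i)$ to balls shows that it implies superlinear growth.

\subsection{Main results}

We write $p_c(G)$ for the critical parameter of Bernoulli site percolation.

\begin{Theorem}\label{t:pc}
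Let $G$ be $\kappa$-roughly transitive.
If $G$ has superlinear growth, then $p_c(G)\le1-q$, where $q>0$ depends only on $\kappa$ and $\Delta$.
Otherwise $p_c(G)=1$.
\end{Theorem}

In \cite[Theorem~1.5]{CT}, the bound $p_c<1$ is proved for roughly transitive graphs satisfying \eqref{e:poly} and $\mathcal I(c_i,d_i)$.
Theorem~\ref{t:pc} rests on the fact that the second of these hypotheses is automatic, whatever the rate of superlinear growth.

\begin{Theorem}\label{t:iso}
Every $\kappa$-roughly transitive graph of superlinear growth satisfies $\mathcal I(c_i,d_i)$, for some $d_i=d_i(\kappa)>1$ and $c_i=c_i(\kappa,\Delta)>0$.
\end{Theorem}

We turn to dependent percolation.
Let $\P$ be a law on $\{0,1\}^V$ with coordinates $(Y_x)$.
A vertex $x$ is open if $Y_x=1$, and $\mathcal C_x$ denotes its open cluster.

\begin{Definition}
Given $\eps:[1,\infty)\to[0,\infty)$, the law $\P$ satisfies $\mathcal D(\eps)$ if
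\begin{equation}\label{e:dec}
 \P(\mathcal G\cap\mathcal G')\le\big(\P(\mathcal G)+\eps(r)\big)\,\P(\mathcal G')
\end{equation}
for all $x\in V$, $r\ge1$, $\mathcal G\in\sigma(Y_z:d(x,z)\le r)$ and $\mathcal G'\in\sigma(Y_z:d(x,z)\ge2r)$.
\end{Definition}

The decoupling inequality of \cite{CT} is the case $\eps(r)=c_\alpha r^{-\alpha}$.

\begin{Theorem}\label{t:dep}
Let $G$ be $\kappa$-roughly transitive, of superlinear growth, and assume \eqref{e:poly}.
There are $\eps_0,\theta>0$, depending only on $\kappa,c_u,d_u$, with the following property.
Suppose that $\limsup_{r\to\infty}\eps(r)<\eps_0$.
Then there are $p_*<1$ and $c,C>0$, depending only on $\kappa,c_u,d_u$ and $\eps$, such that every law satisfying $\mathcal D(\eps)$ and $\inf_x\P[Y_x=1]\ge p_*$ has almost surely exactly one infinite open cluster, and
\begin{equation}\label{e:tail}
 \P[n<|\mathcal C_x|<\infty]\le C\exp\{-cn^\theta\}\qquad\text{for all }x\in V,\ n\ge1.
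\end{equation}
\end{Theorem}

\begin{Remark}
Theorem~\ref{t:dep} strengthens \cite[Theorem~1.8]{CT} in three ways.
\begin{enumerate}[\quad a)]
\item No isoperimetric inequality is assumed.
\item Any $\eps(r)\to0$ is allowed, whereas \cite{CT} requires $\eps(r)=c_\alpha r^{-\alpha}$ with $\alpha$ above a threshold of order $d_u^2d_i/(d_i-1)$.
\item The tail of finite clusters is stretched exponential, instead of merely superpolynomial.
\end{enumerate}
We have not been able to remove \eqref{e:poly} from Theorem~\ref{t:dep}.
For arbitrary growth we do treat finite range dependence, see Remark~\ref{r:range}.
\end{Remark}

\subsection{Previously known results}\label{ss:known}

\paragraph{Graphs with an isoperimetric inequality}
For graphs of bounded degree, Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY} proved that $\mathcal I(c_i,d_i)$ implies $p_c<1$ when $d_i>4$.
Easo, Severo and Tassion \cite{EST} reached $d_i>2$, and more generally all uniformly transient graphs.
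The whole range $d_i>1$ was settled in 2026 in the notes \cite{Cut}, and extended to weighted graphs by Hartarsky, Severo and Teixeira \cite{HST}.
These last works already contain the Bernoulli theorem of \cite{CT}.

All of these results take isoperimetry or transience as an input.
For instance, the transient case of $p_c<1$ in Theorem~\ref{t:pc} can be deduced from \cite{EST}, because rough transitivity makes transience uniform.
Theorem~\ref{t:iso} supplies the missing input in general.
The passage from Theorem~\ref{t:iso} to Theorem~\ref{t:pc} is the theorem of \cite{Cut}, and we include its short proof only to be self-contained.

\paragraph{Transitive graphs}
For these graphs Theorems~\ref{t:pc} and~\ref{t:iso} are known.
Growth implies isoperimetry by the averaging argument of Coulhon and Saloff-Coste \cite{CSC}, and $p_c<1$ was proved in \cite{DGRSY}.
The gap at one is even independent of the degree \cite{HST,Bassil}.

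\paragraph{Geometry of roughly transitive graphs}
Oh and Pengitore \cite{OP} studied the ends of these graphs and showed that the two-ended ones are roughly isometric to $\Z$.
Benjamini, Finucane and Tessera \cite{BFT} considered scaling limits of finite roughly transitive graphs.
In the continuum, Le Donne \cite{LD} proved a doubling property for bi-Lipschitz homogeneous geodesic surfaces.
We are not aware of an earlier isoperimetric inequality valid for the whole class.

\subsection{Idea of the proofs}

Let $\gamma_i$ be the logarithm of the number of balls of radius $2^i$ needed to cover a ball of radius $2^{i+1}$.
A \emph{bottleneck} is a place where a few small balls locally separate two much larger ones.
Our main tool, the Branching Lemma~\ref{l:branch}, says that a bottleneck at scale $2^i$ forces $\gamma$ to be much larger than $\gamma_i$ at some nearby scale.
Theorem~\ref{t:iso} follows in three steps.
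\begin{enumerate}[\quad a)]
\item Call $i$ \emph{slow} if $\gamma$ is at most $2\gamma_i$ at all nearby scales.
At such a scale, a local separation needs at least $\max\{2,2^{c\gamma_i}\}$ balls.
\item Given a finite set $A$, we smooth it at one slow scale after another.
Each smoothing divides the number of balls covering its boundary by the factor in a).
Hence $\log|\partial A|$ controls the sum of $\gamma_i$ over the slow scales below the inradius of $A$.
\item The sum over all these scales, which bounds $\log(|A|/|\partial A|)$ up to a constant, is dominated by the slow scales and the two extreme ones.
The top scale is controlled by $\log|\partial A|$ directly.
\end{enumerate}
For Theorem~\ref{t:dep}, the Branching Lemma shows that a large closed interface contains a Cantor-like set of $2^m$ distant points.
At a suitable resolution there are only $C^{2^m}$ such sets.
The resolution can be taken arbitrarily coarse without changing $C$, which is why no rate of decay is needed.
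Unions over embedded binary trees of this kind are familiar from random interlacements, see \cite{Rath}.

\subsection{Sketch of the proof of the Branching Lemma}

We copy the bottleneck around the graph so as to cut out many disjoint regions.
The idea of growing a tree from copies of a bottleneck is due to Candellero and Teixeira \cite[Section~5.3]{CT}, who use the isoperimetric inequality to keep its branches alive.
We need substitutes for that inequality.
\begin{enumerate}[\quad i)]
\item If the bottleneck is a single ball, we put a copy on each leg of a tripod, as in the classical argument on the number of ends (compare \cite{BFT,OP}).
This gives a three-way separation, which can be iterated.
\item If it consists of $n$ balls and $\gamma_i$ is large compared with $\log n$, we use $n$ copies to split a region into $n+1$ parts.
Each part must again contain a large ball.
Otherwise its copies would cover the graph too efficiently, and $\gamma_i$ would be small.
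This covering step is close in spirit to the use of surrounding loops in \cite{LD}.
\end{enumerate}

Section~\ref{s:not} collects auxiliary facts.
In Section~\ref{s:iso} we state the Branching Lemma and deduce Theorem~\ref{t:iso}.
Theorems~\ref{t:pc} and~\ref{t:dep} are proved in Sections~\ref{s:pc} and~\ref{s:dep}, and the Branching Lemma in Section~\ref{s:branch}.
Section~\ref{s:ex} contains examples and questions.

\section{Notation and auxiliary results}\label{s:not}

From now on $G$ is $\kappa$-roughly transitive.

\subsection{Notation}

We write $\log$ for the logarithm in base two and call the numbers $1,2,4,\dots$ \emph{dyadic}.
We fix
\[
 K=\text{the smallest dyadic number with }K\ge32\kappa .
\]
``Covered by $n$ balls'' always means by at most $n$ balls.
Diameters are measured in $G$.

The \emph{sides} of a set $A\subseteq V$ are $A$ and $A^c$.
Its \emph{wall} $W(A)$ is the set of endpoints of the edges of $\partial A$.
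A vertex $u$ is \emph{$s$-deep} in $A$ if $B(u,s)\subseteq A$.
We will use the following facts without comment.
First, $W(A^c)=W(A)$ and $W(A\cap A')\subseteq W(A)\cup W(A')$.
Secondly, a connected set that misses $W(A)$ is contained in one side of $A$.
In particular, a vertex of $A$ is either $s$-deep in $A$ or within distance $s$ of $W(A)$.

\subsection{Copying sets with rough isometries}

Given $x,y\in V$, take a $\kappa$-rough isometry $\phi$ with $\phi(y)=x$.
For each $u\in V$ choose $\hat u$ with $d(\phi(\hat u),u)\le\kappa$, taking $\hat x=y$.
We call $\phi^{-1}(A)$ the \emph{copy of $A$ from $x$ to $y$}.
For a fixed $\phi$, copying respects complements and disjointness.

\begin{Lemma}\label{l:copy}
For all $s,R\ge K$ and $u\in V$ the following hold.
\begin{enumerate}[\quad a)]
\item $B(\hat u,s/K)\subseteq\phi^{-1}(B(u,s))\subseteq B(\hat u,Ks)$.
In particular, if $u$ is $s$-deep in $A$, then $\hat u$ is $(s/K)$-deep in $\phi^{-1}(A)$.
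\item If $d(x,u)\ge s$ then $d(y,\hat u)\ge s/K$. If $d(x,u)\le s$ then $d(y,\hat u)\le Ks$.
\item If $W(A)\cap B(x,R)\subseteq\bigcup_iB(z_i,s)$, then $W(\phi^{-1}(A))\cap B(y,R/K)\subseteq\bigcup_iB(\hat z_i,Ks)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:rough}, for every vertex $w$,
\begin{align}
 d(w,\hat u)\le s/K&\ \Longrightarrow\ d(\phi(w),u)\le\kappa s/K+\kappa<s,\notag\\
 d(\phi(w),u)\le s+\kappa&\ \Longrightarrow\ d(w,\hat u)<\kappa(s+2\kappa+1)\le Ks.\label{e:back}
\end{align}
This gives a), and b) is the case $w=y$.
For c), let $w\in W(\phi^{-1}(A))\cap B(y,R/K)$.
The images of $w$ and of one of its neighbours lie on different sides of $A$, at distance at most $\kappa$.
So some $w'\in W(A)$ has $d(\phi(w),w')\le\kappa$, and $d(x,w')\le\kappa R/K+\kappa\le R$.
Thus $d(\phi(w),z_i)\le s+\kappa$ for some $i$, and \eqref{e:back} applies.
\end{proof}

The map $\phi$ sends $B(y,R/\kappa)$ into $B(x,R)$, and its fibres have diameter less than $\kappa$.
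Therefore
\begin{equation}\label{e:vol}
 v(R/\kappa)\le v(\kappa)\,|B(x,R)|\qquad\text{for all }x\in V,\ R\ge0.
\end{equation}

\subsection{Covering numbers}

Let $N(R,s)$ be the least $n$ such that every ball of radius $R$ is covered by $n$ balls of radius $s$.
For integers $s\ge1$ and $i\ge0$ put
\[
 g(s)=\log N(2s,s),\qquad\gamma_i=g(2^i).
\]
Since $G$ contains a geodesic ray, some ball of radius $2s$ has diameter $4s$, and so $g(s)\ge1$.

\begin{Lemma}\label{l:cover}
Let $s,\lambda,j$ be positive integers.
\begin{enumerate}[\quad a)]
\item $g(\lambda s)\le2\lambda\, g(s)$.
\item $\log N(2^js,s)\le\sum_{i=0}^{j-1}g(2^is)$.
\item If $s\ge K$, no ball of radius $2K^2s$ is covered by fewer than $2^{g(Ks)}$ balls of radius $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Doubling the radii in a cover of $B(x,js)$ by $s$-balls gives a cover of $B(x,(j+1)s)$.
So $N((j+1)s,s)\le N(js,s)N(2s,s)$, whence $N(2\lambda s,\lambda s)\le N(2\lambda s,s)\le N(2s,s)^{2\lambda}$.
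This is a).
Part b) follows by halving the radius $j$ times.
For c), suppose that $n$ balls of radius $s$ cover $B(x,2K^2s)$.
By Lemma~\ref{l:copy}~a), $n$ balls of radius $Ks$ cover $B(y,2Ks)$, for every $y$.
\end{proof}

The next lemma says that a set with a small wall and a bounded inradius makes $g$ small.

\begin{Lemma}\label{l:thin}
Let $K\le s\le L$ be dyadic and $n\ge1$.
Suppose that $x$ is $2K^2s$-deep in $A$, that $W(A)\cap B(x,5K^2L)$ is covered by $n$ balls of radius $s$, and that no vertex of $B(x,4K^2L)$ is $L$-deep in $A$.
Then
\[
 g(2KL)\le\frac{4L}{s}\log(2n).
\]
\end{Lemma}

\begin{proof}
Every vertex of $A\cap B(x,4K^2L)$ is within distance $L$ of $W(A)\cap B(x,5K^2L)$, so this set is covered by $n$ balls of radius $2L$.
By Lemma~\ref{l:copy}, the copy $A_y$ of $A$ from $x$ to an arbitrary vertex $y$ has three properties:
\begin{itemize}
\item $B(y,2Ks)\subseteq A_y$;
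\item $A_y\cap B(y,4KL)$ is covered by $n$ balls of radius $2KL$;
\item $W(A_y)\cap B(y,4KL)$ is covered by $n$ balls $B(z_i,Ks)$.
\end{itemize}
Let $f(j)=N(jKs,2KL)$, so that $f(1)=1$.
Take $2\le j\le4L/s$ and $u\in B(y,jKs)\setminus A_y$.
On a geodesic from $y$ to $u$, the first vertex outside $A_y$ belongs to $W(A_y)\cap B(y,4KL)$ and is at distance more than $2Ks$ from $y$.
Hence $u\in B(z_i,(j-1)Ks)$ for some $i$.
As $y$ is arbitrary,
\[
 f(j)\le n+nf(j-1)\le2nf(j-1).
\]
Therefore $N(4KL,2KL)=f(4L/s)\le(2n)^{4L/s}$.
\end{proof}

\subsection{Tripods}

Superlinear growth enters the proofs only through the following lemma.

\begin{Lemma}\label{l:tripod}
Suppose that $G$ has superlinear growth, and let $s\ge1$ be an integer.
There are paths $P_1,P_2,P_3$ of length at most $2s$, from a common vertex $z$ to vertices $y_1,y_2,y_3$, such that $d(y_i,P_j)\ge s$ whenever $i\ne j$.
\end{Lemma}

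\begin{proof}
Let $\sigma$ be a geodesic ray.
Suppose that some vertex $y_3$ is at distance exactly $s$ from $\sigma$ and has a nearest point $z=\sigma(m)$ with $m\ge2s$.
Then we can take $y_1=\sigma(m-2s)$ and $y_2=\sigma(m+2s)$, with $P_1,P_2$ along $\sigma$ and $P_3$ a geodesic.

Otherwise, all vertices at distance exactly $s$ from $\sigma$ lie in $B(\sigma(0),3s)$.
For integers $R\ge1$ and $m>R+3s$, the connected set $B(\sigma(m),R)$ contains none of them, so it stays within distance $s$ of $\sigma$.
It then has at most $(2R+2s+1)v(s)$ vertices.
By \eqref{e:vol}, this contradicts superlinear growth.
\end{proof}

\section{Proof of Theorem~\ref{t:iso}}\label{s:iso}

In the next definition the exponents are chosen only to leave room for repeated copying.

\begin{Definition}\label{d:neck}
Let $r\ge K$ and $t$ be dyadic, and let $n\ge1$ be an integer.
A set $A\subseteq V$ is an \emph{$(n,t)$-bottleneck at scale $r$} if, for some vertex $x$,
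\begin{enumerate}[\quad i)]
\item $W(A)\cap B(x,K^{19}tr)$ is covered by $n$ balls of radius $r$, and
\item $B(x,K^9r)$ contains a $K^6r$-deep vertex of $A$ and a $K^6r$-deep vertex of $A^c$.
\end{enumerate}
\end{Definition}

\begin{Lemma}[Branching Lemma]\label{l:branch}
Let $G$ have superlinear growth and contain an $(n,t)$-bottleneck at scale $r$.
Suppose that either $n=1$ or
\begin{equation}\label{e:large}
 g(K^{16}r)\ge K^{15}\log(2tn^2).
\end{equation}
Then $N(K^{17}tr,r)\ge(n+1)^t$.
\end{Lemma}

The proof is given in Section~\ref{s:branch} and uses only Section~\ref{s:not}.
In the rest of this section $G$ has superlinear growth.

\subsection{Slow scales}

Fix a dyadic $t=t(\kappa)$ so large that
\begin{equation}\label{e:t}
 t>2K^{16}b\log(2t),\qquad\text{where }b=\log(4K^{19}t),
\end{equation}
and put $\eta=1/(K^{16}\log(2t))$.
An integer $i\ge b$ is \emph{slow} if $\gamma_{i'}\le2\gamma_i$ whenever $|i'-i|\le b$.

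\begin{Lemma}\label{l:slow}
Let $i$ be slow and $r=2^i/K^{16}$.
There is an integer $n\ge1$ with $\log(n+1)\ge\eta\gamma_i$ such that
\begin{equation}\label{e:noneck}
 \text{there is no $(n,t)$-bottleneck at scale $r$,\quad and}\quad n<2^{g(2K^7r)}.
\end{equation}
\end{Lemma}

\begin{proof}
Note that $r\ge K$, as $i\ge b$.
Write $h=\gamma_i/K^{16}$.
By Lemma~\ref{l:cover}~b) and slowness,
\begin{equation}\label{e:upper}
 \log N(K^{17}tr,r)\le2b\gamma_i=2K^{16}bh.
\end{equation}

If $h\le\log(2t)$, take $n=1$.
Then $\eta\gamma_i\le1=\log(n+1)$, and $n<2^{g(2K^7r)}$ because $g\ge1$.
By the Branching Lemma and \eqref{e:upper}, a bottleneck would give $t\le2K^{16}b\log(2t)$, contrary to \eqref{e:t}.

If $h>\log(2t)$, take $n=\lfloor2^h\rfloor$.
Then $\log(n+1)\ge h\ge\eta\gamma_i$, and Lemma~\ref{l:cover}~a) gives $g(2K^7r)\ge\gamma_i/K^9>h\ge\log n$.
Moreover $K^{15}\log(2tn^2)\le3K^{15}h\le\gamma_i$, which is \eqref{e:large}.
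A bottleneck would therefore give $th\le2K^{16}bh$, again contrary to \eqref{e:t}.
\end{proof}

\subsection{Smoothing a set}

\begin{Lemma}\label{l:smooth}
Let $r\ge K$ be dyadic and assume \eqref{e:noneck}.
Let $A$ be a finite set whose wall is covered by $m$ balls of radius $r$.
Then there is a finite set $A'$, containing all $K^6r$-deep vertices of $A$, whose wall is covered by $m/(n+1)$ balls of radius $2^br$.
\end{Lemma}

\begin{proof}
In this proof ``deep'' means $K^6r$-deep.
Let $Z$ be the set of centres of the given balls, and $R=K^{19}tr$.
Define $A'$ as the set of vertices within distance $K^9r-1$ of a deep vertex of $A$.
We claim that
\begin{equation}\label{e:heavy}
 |Z\cap B(x,R+r)|\ge n+1\qquad\text{for every }x\in W(A').
\end{equation}

Let $x\in W(A')$.
It is within distance one of both $A'$ and its complement.
So $B(x,K^9r)$ contains a deep vertex of $A$, while $B(x,K^9r-2)$ contains none.
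Suppose that \eqref{e:heavy} fails at $x$.
Then $n$ balls of radius $r$ cover $W(A)\cap B(x,R)$.
By Lemma~\ref{l:cover}~c) with $s=2K^6r$, some $u\in B(x,4K^8r)$ is at distance more than $2K^6r$ from all their centres.
Hence $d(u,W(A))>K^6r$, and $u$ is deep in one side of $A$.
Since $4K^8r\le K^9r-2$, that side is $A^c$.
Thus $A$ is an $(n,t)$-bottleneck at scale $r$, a contradiction.

Now take a maximal subset of $W(A')$ with mutual distances larger than $2(R+r)$.
By \eqref{e:heavy} it has at most $m/(n+1)$ elements.
The balls of radius $4R=2^br$ around them cover $W(A')$.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Let $A$ be finite and non-empty, and let $k=|W(A)|$, so that $2\le k\le2|\partial A|$.
It suffices to show that
\begin{equation}\label{e:goal}
 \log|A|\le C_1(\kappa,\Delta)+C_2(\kappa)\log k,
\end{equation}
with $C_2>1$, for then we can take $(d_i-1)/d_i=1/C_2$.

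Let $D$ be the smallest dyadic number such that no vertex is $D$-deep in $A$.
Then $|A|\le k\,v(D)$, so we may assume $D\ge4K^3$.
Fix a vertex $z$ that is $(D/2)$-deep in $A$, and define $J$ by $2^J=2KD$.
By Lemma~\ref{l:cover}~b),
\begin{equation}\label{e:size}
 \log|A|\le\log k+\log v(1)+\sum_{i<J}\gamma_i.
\end{equation}

\emph{The top scales.}
Lemma~\ref{l:thin} with $x=z$, $L=D$, $s=D/(4K^2)$ and $n=k$ gives $\gamma_J\le16K^2\log(2k)\le32K^2\log k$.
By Lemma~\ref{l:cover}~a),
\begin{equation}\label{e:top}
 \gamma_i\le2^{b+5}K^2\log k\qquad\text{for }J\le i<J+b.
\end{equation}

\emph{The slow scales.}
Let $i_1<\dots<i_l$ be the slow integers below $J$ in a given residue class modulo $b$.
Let $r_j=2^{i_j}/K^{16}$, and let $n_j$ be given by Lemma~\ref{l:slow}.
The wall of $A$ is covered by $k$ balls of radius $r_1$, and $2^br_j\le r_{j+1}$.
So we can apply Lemma~\ref{l:smooth} successively at the scales $r_1,\dots,r_l$.
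This produces a finite set whose wall is covered by $k/\prod_j(n_j+1)$ balls.
The $j$-th application lowers the depth of $z$ by at most $K^6r_j$, and $\sum_jK^6r_j\le2^J/K^{10}\le D/2$.
The final set therefore contains $z$, and its wall is not empty.
It follows that $\prod_j(n_j+1)\le k$.
Adding over the residue classes,
\begin{equation}\label{e:slowsum}
 \sum_{i<J,\ i\text{ slow}}\gamma_i\le\frac b\eta\log k.
\end{equation}

\emph{The remaining scales.}
Start from any $0\le i<J$.
As long as the current index lies in $[b,J)$ and is not slow, move to an index within distance $b$ at which $\gamma$ is more than twice as large.
Since $\gamma$ increases and the index stays in $[0,J+b)$, we stop at some $\tau(i)$ in
\[
 \mathcal T=\{0,\dots,b-1\}\cup\{\text{slow integers below }J\}\cup\{J,\dots,J+b-1\}.
\]
At least $|\tau(i)-i|/b$ moves were made, so $\gamma_i\le2^{-|\tau(i)-i|/b}\gamma_{\tau(i)}$.
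As $\sum_{m\in\Z}2^{-|m|/b}\le4b$,
\[
 \sum_{i<J}\gamma_i\le4b\sum_{\tau\in\mathcal T}\gamma_\tau
 \le4b\Big(b\log v(2^b)+\frac b\eta\log k+b\,2^{b+5}K^2\log k\Big),
\]
where we used \eqref{e:slowsum}, \eqref{e:top} and the trivial bound $N(2s,s)\le v(2s)$.
Together with \eqref{e:size}, this proves \eqref{e:goal}.
\end{proof}

\section{Proof of Theorem~\ref{t:pc}}\label{s:pc}

Fix $o\in V$.
Let $\mathcal A_k$ be the family of finite connected sets $A\ni o$ such that $|\partial A|=k$ and all components of $A^c$ are infinite.
The following bound comes from \cite{Cut}.
Its proof is a variant of Karger's contraction algorithm \cite{Karger}, which we take as described in \cite[Section~1.3]{HST}.

\begin{Proposition}[\cite{Cut}]\label{p:count}
Suppose that $|\partial S|\ge c|S|^a$ for all finite $S$, where $a,c>0$.
Then $|\mathcal A_k|\le e^{Ck}$ for all $k$, where $C=2c^{-1/2}\sum_{j\ge0}2^{-aj/2}$.
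\end{Proposition}

\begin{proof}
The members of $\mathcal A_k$ are connected and have bounded size, so they lie in a finite set $\Lambda\ni o$.
Start with the partition of $V$ into $V\setminus\Lambda$ and the singletons of $\Lambda$.
Call a class \emph{frozen} if it contains $o$ or $V\setminus\Lambda$.
While some class is not frozen, select a smallest such class $S$, draw a uniform edge of $\partial S$, and merge the two classes it joins.
At the end, output the class of $o$.

Fix $A\in\mathcal A_k$.
As long as no edge of $\partial A$ has been drawn, every class lies in one side of $A$.
If no such edge is ever drawn, the output is $A$.
Consider a step before which no edge of $\partial A$ has been drawn, and write $w=|\partial S|$ and $u=|\partial S\cap\partial A|$.
The finite set $S$ does not contain $o$, so it is neither $A$ nor a union of components of $A^c$.
Hence $u\le w-1$.
For $w\ge2$, concavity gives
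\[
 \ln\Big(1-\frac uw\Big)\ge-u\,\frac{\ln w}{w-1}\ge-\frac u{\sqrt w}\ge-u\,c^{-1/2}|S|^{-a/2},
\]
and the resulting bound is trivial for $w=1$.
After the step, the class containing $S$ is frozen or at least twice as large.
So the successive selected classes containing a given endpoint of an edge of $\partial A$ have sizes at least $1,2,4,\dots$.
Along any run avoiding $\partial A$, the product of the conditional probabilities $1-u/w$ is therefore at least $e^{-Ck}$.
Thus each $A\in\mathcal A_k$ is the output with probability at least $e^{-Ck}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pc}]
Let $G$ have superlinear growth.
By Theorem~\ref{t:iso}, Proposition~\ref{p:count} holds with $C=C(\kappa,\Delta)$.
Put $q=(4e^C)^{-\Delta}$ and consider percolation with parameter $1-q$.
If $o$ is open and $\mathcal C_o$ is finite, add to $\mathcal C_o$ the finite components of its complement.
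This gives a set $A\in\mathcal A_k$, for some $k\ge1$.
The outer endpoints of the edges of $\partial A$ are closed, and there are at least $k/\Delta$ of them.
Hence
\[
 \P[|\mathcal C_o|<\infty]\le q+\sum_{k\ge1}e^{Ck}q^{k/\Delta}\le\tfrac14+\tfrac13<1.
\]

If the growth is not superlinear, infinitely many spheres around $o$ have size below some constant.
For every $p<1$, almost surely one of them is entirely closed.
So $p_c(G)=1$.
\end{proof}

\begin{Remark}\label{r:range}
The bound on $\P[|\mathcal C_o|<\infty]$ used only that each finite set $S$ is closed with probability at most $q^{|S|}$.
It therefore holds for every law with a given finite range of dependence and marginals close enough to one.
The same proof applies to bond percolation.
\end{Remark}

\section{Proof of Theorem~\ref{t:dep}}\label{s:dep}

In this section $G$ has superlinear growth and satisfies \eqref{e:poly}.
Only the case $n=1$ of the Branching Lemma is needed.

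\subsection{Choice of scales}

\begin{Lemma}\label{l:base}
There is $\beta=\beta(\kappa,c_u,d_u)$ such that, for every integer $l_0\ge1$, some integer $i_0\in[l_0,2l_0]$ satisfies
\[
 \gamma_{i_0}+\dots+\gamma_{i_0+l-1}\le\beta l\qquad\text{for all }l\ge1.
\]
\end{Lemma}

\begin{proof}
Let $s\ge K$ be dyadic, and take a maximal subset of $B(x,2s)$ with mutual distances larger than $s$.
The balls of radius $s$ around its points cover $B(x,2s)$.
Those of radius $s/2$ are disjoint and lie in $B(x,4s)$.
By \eqref{e:vol},
\[
 g(s)\le\log v(4s)-\log v(s/K)+\log v(\kappa).
\]
Summing over dyadic $s$, all but at most $\log(4K)$ of the terms $\log v(4s)$ cancel.
With \eqref{e:poly}, this gives $\sum_{i<l}\gamma_i\le\beta l/2$ for all $l\ge1$ and a suitable $\beta$.
Thus $S_l=\sum_{i<l}\gamma_i-\beta l$ satisfies $-\beta l\le S_l\le-\beta l/2$.
Its maximum over $l\ge l_0$ is attained at some $i_0\le2l_0$, and this $i_0$ works.
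\end{proof}

We now choose $t$ afresh: let it be dyadic with $t>2\beta b$, where again $b=\log(4K^{19}t)$.
Set
\[
 \eps_0=2^{-5\beta b-2}.
\]
Given $\eps$ as in Theorem~\ref{t:dep}, take $l_0$ such that $2^{l_0}\ge K$ and $\eps(r)\le\eps_0$ for $r\ge2^{l_0}$.
Let $i_0$ be given by Lemma~\ref{l:base}, and put
\[
 \rho=2^{i_0},\qquad r_j=2^{bj}\rho,\qquad p_*=1-\frac{\eps_0}{c_u(3\cdot4^{l_0})^{d_u}}.
\]
Let $\P$ be as in the theorem.
A ball of radius $3\rho$ contains a closed vertex with probability at most $\eps_0$.
Iterating \eqref{e:dec} with $r=3\rho$, we find that for every finite set $Z$ with mutual distances at least $9\rho$,
\begin{equation}\label{e:product}
 \P\big[B(z,3\rho)\text{ contains a closed vertex for each }z\in Z\big]\le(2\eps_0)^{|Z|}.
\end{equation}

Let $\Gamma_j$ be the sum of $\gamma_i$ over $r_j\le2^i<r_{j+1}$, so that
\begin{equation}\label{e:blocks}
 \log N(r_l,\rho)\le\Gamma_0+\dots+\Gamma_{l-1}\le\beta bl\qquad\text{for all }l\ge1.
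\end{equation}
Let $j_1<j_2<\cdots$ be the integers $j\ge1$ with $\Gamma_j\le2\beta b$.
By \eqref{e:blocks}, at most $l$ of $\Gamma_0,\dots,\Gamma_{2l}$ exceed $2\beta b$, so $j_l\le2l$.
For $j=j_l$ we have $N(K^{17}tr_j,r_j)\le2^{\Gamma_j}<2^t$.
By the Branching Lemma,
\begin{equation}\label{e:good}
 \text{there is no $(1,t)$-bottleneck at any of the scales }r_{j_1},r_{j_2},\dots
\end{equation}

\subsection{Closed interfaces}

Call a set \emph{sealed} if each edge of its boundary has a closed endpoint.

\begin{Lemma}\label{l:interface}
Fix $x\in V$ and $m\ge1$.
Outside an event of probability at most $2^{-2^m}$, there is no sealed set $A$ with $x\in W(A)$ whose two sides are both connected and of diameter larger than $r_{2m+1}$.
\end{Lemma}

\begin{proof}
Let $A$ be such a set, $l\le m$ and $j=j_l$.
We claim that
\begin{equation}\label{e:perfect}
 \text{for every $y\in W(A)$ there is $y'\in W(A)$ with }r_j<d(y,y')\le r_{j+1}/4.
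\end{equation}
If this fails at $y$, then $W(A)\cap B(y,K^{19}tr_j)\subseteq B(y,r_j)$, because $K^{19}tr_j=r_{j+1}/4$.
Each side of $A$ is connected, meets $B(y,1)$ and has diameter larger than $4K^6r_j$.
So each side contains a vertex at distance exactly $2K^6r_j$ from $y$, and this vertex is $K^6r_j$-deep in it.
This contradicts \eqref{e:good}.

Start from $X=\{x\}$.
For $l=m,m-1,\dots,1$ in turn, add to $X$ one point $y'$ as in \eqref{e:perfect} for each $y$ already present.
The steps that follow step $l$ move a point by at most $\sum_{l'<l}r_{j_{l'}+1}/4\le r_{j_l}/3$ in total.
Two points whose lines of descent split at step $l$ are therefore more than $r_{j_l}/3\ge13\rho$ apart.
We end with $2^m$ points of $W(A)$ at mutual distances larger than $13\rho$.

Fix, independently of $A$, a maximal set $\mathcal N\subseteq V$ with mutual distances larger than $2\rho$, and a map $\pi:V\to\mathcal N$ with $d(y,\pi(y))\le2\rho$.
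The set $Z=\pi(X)$ has $2^m$ points, at mutual distances at least $9\rho$.
Since $A$ is sealed, each of them is within distance $3\rho$ of a closed vertex.

It remains to count the possible sets $Z$.
Step $l$ adds $2^{m-l}$ points, and $\pi(y')\in B(\pi(y),r_{j_l+1})$.
A ball of radius $\rho$ contains at most one point of $\mathcal N$.
So, given $\pi(y)$, there are at most $N(r_{j_l+1},\rho)\le2^{\beta b(2l+1)}$ choices for $\pi(y')$, by \eqref{e:blocks}.
As $\sum_{l\ge1}(2l+1)2^{-l}=5$, the set $Z$ belongs to a deterministic family of size at most $2^{5\beta b2^m}$.
By \eqref{e:product}, the total probability is at most $(2^{5\beta b}\cdot2\eps_0)^{2^m}=2^{-2^m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dep}]
Let $S$ be a non-empty, connected, sealed set and let $A$ be a component of $V\setminus S$.
Then $A$ is sealed, because $\partial A\subseteq\partial S$.
Its complement contains $S$ and is connected, since every component of $V\setminus S$ is adjacent to $S$.
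We use this observation twice.

Suppose that there are two infinite open clusters $S$ and $S'$.
Let $A$ be the component of $V\setminus S$ containing $S'$.
Both sides of $A$ are infinite.
So, for some $x$, the exceptional event of Lemma~\ref{l:interface} occurs for every $m$.
This has probability zero, which proves uniqueness.

Next fix $o\in V$.
Let $F_m$ be the event that $o$ lies in a finite connected sealed set $S$ with $\diam(S)>r_{2m+1}$.
For such a set, choose $l\ge m$ with $r_{2l+1}<\diam(S)\le r_{2l+3}$.
Let $A$ be an infinite component of $V\setminus S$, and take $x\in W(A)\cap S\subseteq B(o,r_{2l+3})$.
By Lemma~\ref{l:interface} and \eqref{e:poly},
\begin{equation}\label{e:Fm}
 \P(F_m)\le\sum_{l\ge m}v(r_{2l+3})\,2^{-2^l}\le C\,2^{-2^{m-1}}.
\end{equation}

If all open clusters are finite, then for each integer $R$ the union of $B(o,R)$ with the open clusters meeting $B(o,R+1)$ is finite, connected and sealed.
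Then all the $F_m$ occur.
By \eqref{e:Fm}, an infinite cluster exists almost surely.

Finally, $v(r_{2m+1})<|\mathcal C_o|<\infty$ implies $F_m$, and $v(r_{2m+1})\le C\,2^{2bd_um}$.
So \eqref{e:Fm} gives \eqref{e:tail} with $\theta=1/(2bd_u)$.
Since $\rho\le4^{l_0}$, all constants depend only on the stated parameters.
\end{proof}

\section{Proof of the Branching Lemma}\label{s:branch}

Let $A$ and $x$ be as in Definition~\ref{d:neck}, and fix $o\in V$.
In each case we will construct
\begin{equation}\label{e:aim}
 (n+1)^t\text{ disjoint sets, each having an $r$-deep vertex in }B(o,K^{17}tr).
\end{equation}
A ball of radius $r$ cannot contain two of these vertices, since its centre would belong to two of the sets.
So \eqref{e:aim} proves the lemma.

\subsection{From a single ball to a three-way separation}

Assume that $n=1$.
We will use the following observation.
If $W(H)\cap B(y,R)\subseteq B(y,s)$ and $u\in H\cap B(y,R)$, then
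\begin{equation}\label{e:geo}
 \text{every geodesic from $u$ to $y$ is contained in }H\cup B(y,s).
\end{equation}
Indeed, its part outside $B(y,s)$ is an initial segment that misses $W(H)$.

\begin{Lemma}\label{l:three}
Put $\ell=K^3r$.
For every $u\in V$ there are disjoint sets $F_1,F_2,F_3$ and vertices $u_i\in F_i$ such that
\[
 W(F_i)\cap B(u,K^{15}tr)\subseteq B(u,\ell)\qquad\text{and}\qquad3\ell\le d(u,u_i)\le K^{12}r.
\]
\end{Lemma}

\begin{proof}
The ball $B(x,K^9r)$ meets both sides of $A$, so it contains a vertex $x_0\in W(A)$.
Then $W(A)\cap B(x_0,K^{18}tr)\subseteq B(x_0,2r)$.
The two deep vertices of Definition~\ref{d:neck} are at distance between $K^6r$ and $2K^9r$ from $x_0$.
Let $s=2Kr$.
By Lemma~\ref{l:copy}, the copy $A_y$ of $A$ from $x_0$ to any vertex $y$ satisfies
\begin{equation}\label{e:Ay}
 W(A_y)\cap B(y,K^{17}tr)\subseteq B(y,s),
\end{equation}
and each of its sides contains a vertex at distance between $K^5r$ and $2K^{10}r$ from $y$.

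Apply Lemma~\ref{l:tripod} with $3s$ in place of $s$, to obtain $z$, $y_i$ and $P_i$.
Let $H_i$ be the side of $A_{y_i}$ that does not contain $z$.
Choose $w_i\in H_i$ with $K^5r\le d(y_i,w_i)\le2K^{10}r$.
The connected sets considered below lie in $B(z,K^{16}tr)$, which is contained in each $B(y_i,K^{17}tr)$.

Let $i\ne j$.
The set $P_j\cup B(y_j,s)$ is connected, contains $z$ and misses $B(y_i,s)$.
By \eqref{e:Ay} it is disjoint from $H_i$.
So, by \eqref{e:geo}, a geodesic from $w_i$ to $y_i$ misses $B(y_j,s)$, and therefore stays in one side of $H_j$.
Exchanging the roles of $i$ and $j$ shows that $y_i\notin H_j$.
Hence $w_i\notin H_j$.

The sets $H_i'=H_i\setminus\bigcup_{j\ne i}H_j$ are thus disjoint, and $w_i\in H_i'$.
As $d(z,y_i)\le6s$,
\[
 W(H_i')\cap B(z,K^{16}tr)\subseteq B(z,7s)\subseteq B(z,K^2r),\qquad\tfrac12K^5r\le d(z,w_i)\le3K^{10}r.
\]
In particular $w_i$ is $r$-deep in $H_i'$.
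Copy the three sets from $z$ to $u$ with a single rough isometry, and let $u_i=\hat w_i$.
Lemma~\ref{l:copy} gives the required properties.
\end{proof}

\subsection{Iterating the three-way separation}

\begin{proof}[Proof of the Branching Lemma when $n=1$]
Let $U=B(o,2K^{12}tr)$.
Note that $U\subseteq B(u,K^{15}tr)$ for every $u\in U$.
We show by induction on $j=1,\dots,t$ that there are $2^j$ disjoint sets $T$, each equipped with vertices $y,u\in B(o,jK^{12}r)$ such that
\begin{equation}\label{e:ind1}
 u\in T,\qquad d(y,u)\ge3\ell,\qquad W(T)\cap U\subseteq B(y,\ell).
\end{equation}
These conditions make $u$ an $r$-deep vertex of $T$, so the case $j=t$ gives \eqref{e:aim}.

For $j=1$, take two of the sets given by Lemma~\ref{l:three} at $o$.
Now let $(T,y,u)$ satisfy \eqref{e:ind1} with $j<t$, and apply Lemma~\ref{l:three} at $u$.
The ball $B(y,\ell)$ lies in $U$ and misses $B(u,\ell)$, so it lies in one side of each $F_i$.
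Since the $F_i$ are disjoint, at least two of them are disjoint from $B(y,\ell)$.
For each of two such indices $i$, we check \eqref{e:ind1} for the triple $(T\cap F_i,u,u_i)$.

A geodesic from $u_i$ to $u$ lies in $U$, and by \eqref{e:geo} it misses $B(y,\ell)$.
So it misses $W(T)$, and $u_i\in T\cap F_i$.
The distance conditions follow from Lemma~\ref{l:three}.
Finally, an edge of $\partial(T\cap F_i)$ either belongs to $\partial F_i$, or belongs to $\partial T$ and has both endpoints in $F_i$.
In the second case it has no endpoint in $U$, because $W(T)\cap U$ is disjoint from $F_i$.
Hence $W(T\cap F_i)\cap U\subseteq W(F_i)\cap U\subseteq B(u,\ell)$.
\end{proof}

\subsection{Bottlenecks made of many balls}

\begin{proof}[Proof of the Branching Lemma under \eqref{e:large}]
Let $L=K^{14}r$ and $U=B(o,K^{17}tr)$.
For $y\in U$ let $A_y$ be the copy of $A$ from $x$ to $y$.
Since $U\subseteq B(y,K^{18}tr)$, Lemma~\ref{l:copy} shows that
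\begin{itemize}
\item $W(A_y)\cap U$ is covered by balls of radius $Kr$ centred at a set $Z_y$ of at most $n$ vertices;
\item each side of $A_y$ has a $K^5r$-deep vertex in $B(y,K^{10}r)$.
\end{itemize}
We show by induction on $j=0,\dots,t$ that there are $(n+1)^j$ disjoint sets $T$ such that
\begin{equation}\label{e:ind2}
 \begin{gathered}
 W(T)\cap U\text{ is covered by $jn^2$ balls of radius }Kr,\text{ and}\\
 T\text{ has an $L$-deep vertex }u\in B(o,jK^{17}r).
 \end{gathered}
\end{equation}
The case $j=t$ gives \eqref{e:aim}.
For $j=0$ take $T=V$ and $u=o$.
Let $T$ and $u$ satisfy \eqref{e:ind2} with $j<t$.
We will partition $T$ into $n+1$ sets satisfying \eqref{e:ind2} for $j+1$.

\emph{Step 1: placing the copies.}
By Lemma~\ref{l:cover}~a) and \eqref{e:large}, $g(K^{12}r)\ge g(K^{16}r)/(2K^4)\ge\log(n^2)$.
By Lemma~\ref{l:cover}~c), fewer than $n^2$ balls of radius $K^{11}r$ cannot cover $B(u,2K^{13}r)$.
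We can therefore choose successively $y_1,\dots,y_n\in B(u,2K^{13}r)$ so that $y_i$ is at distance more than $K^{11}r$ from $Z_{y_1}\cup\dots\cup Z_{y_{i-1}}$.
The ball $B_i=B(y_i,2K^{10}r)$ is contained in $B(u,L)\subseteq T\cap U$, and it misses the walls of $A_{y_1},\dots,A_{y_{i-1}}$.

\emph{Step 2: splitting.}
Start with the partition $\{T\}$ and proceed through $i=1,\dots,n$.
Just before stage $i$, every part is an intersection of $T$ with sides of some of $A_{y_1},\dots,A_{y_{i-1}}$.
So $B_i$ lies in a single part $P$.
Replace $P$ by $P\cap A_{y_i}$ and $P\setminus A_{y_i}$, and leave the other parts unchanged.
Since $B_i\subseteq P$, both new parts have a $K^5r$-deep vertex in $B(y_i,K^{10}r)$.
We end with $n+1$ parts.
Each part $T'$ has a $K^5r$-deep vertex $x'\in B(u,L)$, and $W(T')\cap U$ is covered by $(j+1)n^2\le tn^2$ balls of radius $Kr$.

\emph{Step 3: restoring the depth.}
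We have $B(x',5K^2L)\subseteq B(o,(j+1)K^{17}r)\subseteq U$.
Suppose that no vertex of $B(x',4K^2L)$ is $L$-deep in $T'$.
Then Lemma~\ref{l:thin} applies to $T'$ and $x'$, with $s=Kr$ and with $tn^2$ balls.
Together with Lemma~\ref{l:cover}~a), it gives
\[
 g(K^{16}r)\le K\,g(2K^{15}r)\le4K^{14}\log(2tn^2),
\]
contradicting \eqref{e:large}.
So each $T'$ satisfies \eqref{e:ind2} for $j+1$, and the induction is complete.
\end{proof}

\section{Examples and questions}\label{s:ex}

\subsection{On the hypotheses}

Bounded degree cannot be dropped from Theorems~\ref{t:pc} and~\ref{t:iso}.
Attach $|j|$ leaves to each vertex $j$ of $\Z$.
The resulting graph is roughly transitive and the balls around $0$ grow quadratically, yet $p_c=1$ and there are arbitrarily large finite sets with two boundary edges.

Some decoupling is needed in Theorem~\ref{t:dep}.
On $\Z^2$, close the lines of a uniformly shifted square grid of large mesh.
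The marginals are as close to one as we wish, and all open clusters are finite.
The Poisson cylinder example discussed in \cite[Section~7.3]{CT} does not conflict with Theorem~\ref{t:dep}: it obeys a covariance bound, which is weaker than \eqref{e:dec}.

The loop soup and divide and color models of \cite[Section~7]{CT} are handled there through an estimate on several events at once, whose constant may depend on their number.
We do not claim that they satisfy \eqref{e:dec}.
By Theorem~\ref{t:iso}, however, the isoperimetric hypothesis in those applications can be replaced by superlinear growth.

\subsection{Open questions}

The dimension $d_i(\kappa)$ that our proof gives is very close to one, whereas transitive graphs of superlinear growth satisfy $\mathcal I(c_i,2)$.

\begin{Question}
Does Theorem~\ref{t:iso} hold with $d_i=2$?
\end{Question}

\begin{Question}
Can $q$ in Theorem~\ref{t:pc} be chosen independently of $\Delta$?
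Does the existence of an infinite cluster in Theorem~\ref{t:dep} persist without polynomial growth?
\end{Question}

\end{document}
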